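\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Billiard trajectories by a direct deformation]
{Billiard trajectories and loop space homology: a direct deformation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irie proved that, on a compact Riemannian manifold with boundary, nonzero relative homology of loop spaces in degree $j$ forces a periodic billiard trajectory with at most $j$ bounces and length in a prescribed interval. He also proved an analogue for path spaces. We give a short proof of both statements from the first variation of the energy. It needs no penalizing potential, no Morse index and no genericity argument. The bound on the number of bounces comes from the fact that the boundary of a relative $j$-cycle has dimension at most $j-1$.
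\end{abstract}

\maketitle

\section{Introduction and results}

This section recalls Irie's theorem, outlines our proof of it, and compares the proof with earlier work.

\subsection{Periodic and brake billiard trajectories}

We use the definitions of \cite{Ir}. Throughout, $Q$ is a smooth compact Riemannian manifold with boundary, and $I$ is either $[0,1]$ or $S^1=\R/\Z$.

Consider a nonconstant continuous curve $\gamma:I\to Q$ which is a geodesic outside a finite set $\B_\gamma\subset I\setminus\partial I$ of \textit{bounce times}. Suppose that at each $t\in\B_\gamma$ we have $\gamma(t)\in\partial Q$, and that the one-sided velocities $\dot\gamma^\pm(t)$ obey the \textit{law of reflection}
\[
\dot\gamma^+(t)+\dot\gamma^-(t)\in T_{\gamma(t)}\partial Q,\qquad
0\ne\dot\gamma^+(t)-\dot\gamma^-(t)\perp T_{\gamma(t)}\partial Q .
\]
When $I=S^1$, such a curve is a \textit{periodic billiard trajectory}. When $I=[0,1]$, it is a \textit{brake billiard trajectory} provided that both of its ends lie on $\partial Q$ and its velocity there is normal to $\partial Q$. Tangential contact with $\partial Q$ is allowed and does not count as a bounce. A closed geodesic is a periodic billiard trajectory with $\B_\gamma=\emptyset$.

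\subsection{Irie's theorem}

Let $\Lambda:=W^{1,2}([0,1],Q)$ and $\Omega:=W^{1,2}(S^1,Q)$, with the $W^{1,2}$-topology. Put $\rho(q):=\dist(q,\partial Q)$, which is $\infty$ on components of $Q$ without boundary. For a curve $\gamma$ in either space, put
\[
\E(\gamma):=\frac12\int_I|\dot\gamma|^2\,dt,\qquad m(\gamma):=\min_{t\in I}\rho(\gamma(t)).
\]
We write $\Lambda^c,\Omega^c$ for the open subsets where $\E<c$, and $\Lambda_\delta,\Omega_\delta$ for the open subsets where $m<\delta$. Homology is singular homology with any fixed coefficients.

\begin{thm}[Irie {\cite[Theorem 1.2]{Ir}}]\label{thm:main}
Let $0<a<b$, and let $j\ge0$ be an integer.
\begin{enumerate}
\item[(i):] If $\varprojlim_{\delta\to0}H_j(\Lambda^b\cup\Lambda_\delta,\Lambda^a\cup\Lambda_\delta)\ne0$, then $Q$ carries a brake billiard trajectory $\gamma$ with $\sharp\B_\gamma\le j-2$ and $\sqrt{2a}\le\len(\gamma)\le\sqrt{2b}$.
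\item[(ii):] If $\varprojlim_{\delta\to0}H_j(\Omega^b\cup\Omega_\delta,\Omega^a\cup\Omega_\delta)\ne0$, then $Q$ carries a periodic billiard trajectory $\gamma$ with $\sharp\B_\gamma\le j$ and $\sqrt{2a}\le\len(\gamma)\le\sqrt{2b}$.
\end{enumerate}
\end{thm}

\begin{rem}
We prove slightly more. If the trajectory in (i) or (ii) does not exist, then the corresponding homology group is itself zero for every small $\delta$.
\end{rem}

Here is the idea. Assuming that the trajectory does not exist, we try to lower the energy along a relative $j$-cycle. The difficulty is that the boundary of the cycle contains curves which qualify only because they come $\delta$-close to $\partial Q$, and these have to stay $\delta$-close. It is enough to hold each such curve near $\partial Q$ at a single time. That time need not admit a continuous choice. However, the boundary of the cycle has dimension at most $j-1$, so it can be covered by small closed sets, at most $j$ through any point, with one time serving for each set. Every curve then carries at most $j$ \textit{marked times}.

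A nonconstant curve whose energy cannot be lowered while its marked points are pushed outwards is a billiard trajectory, and it bounces only at marked times. In the brake case two of the marks are used up by the ends. Section 2 proves a uniform version of this fact (Proposition \ref{prop:descent}). Section 3 chooses the marks and deforms the cycle (Proposition \ref{prop:deform}). The theorem follows in Section 4.

\subsection{Earlier work}

The proof in \cite{Ir} follows the penalization method of Benci--Giannoni \cite{BG}. It replaces the wall by a singular potential and verifies the Palais--Smale condition for the resulting action functional. It then finds critical points of index at most $j$, using a Sard-type lemma, a generic perturbation as in \cite{We}, and the Morse complex of \cite{AbM}. As the potential is switched off, the force converges to a measure, and a Hessian estimate bounds the size of its support by the index. Bounces are counted in the same way in \cite{AM} and in the recent paper \cite{Wi}. We know of no earlier proof of Theorem \ref{thm:main} by another method.

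Several of our ingredients have precedents. For shortest trajectories in convex bodies, Bezdek--Bezdek \cite{BB} (see also \cite{ABKS}) avoid penalization by working with curves that cannot be translated into the interior, and Helly's theorem bounds the number of bounces. Covering dimension plays the corresponding role here. Lazer--Solimini \cite{LS} used the dimension of a min-max family to bound Morse indices. The description of bounce trajectories by a one-sided variational inequality appears in the work of Marino and his collaborators; see \cite{Ma,MS}. Patching descent directions by a partition of unity is the usual pseudo-gradient construction, and a version for min-type functions, close to ours, is in \cite[Section 3]{BBK}. The compactness argument in Section 2 adapts the standard proof of the Palais--Smale condition for the energy. What we add is the choice of at most $j$ marks on each curve of the cycle, which makes the second variation unnecessary.

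\section{Descent directions}

In Section 2.1 we introduce the variations that we use and state Proposition \ref{prop:descent}, whose proof occupies Section 2.2.

The two parts of Theorem \ref{thm:main} are treated together. Let $X:=W^{1,2}(I,Q)$, and call $\gamma:I\to Q$ a \textit{trajectory} if it is a brake ($I=[0,1]$) or periodic ($I=S^1$) billiard trajectory. A trajectory has constant speed, so its length is $\sqrt{2\E(\gamma)}$. We fix $a,b,j$, and consider the negation of the conclusion of the theorem:
\begin{itemize}
\item[(N):] No trajectory $\gamma$ satisfies both $\E(\gamma)\in[a,b]$ and $\sharp\B_\gamma+\sharp\partial I\le j$.
\end{itemize}

\subsection{Setting}

Extend the metric of $Q$ to the double $M$ of $Q$. By Nash's theorem \cite{Na}, every closed Riemannian manifold embeds smoothly and isometrically in a Euclidean space, so we may assume $M\subset\R^N$. Choose $r\in(0,1/2]$ and smooth compactly supported maps $\pi,\nu:\R^N\to\R^N$ as follows.
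\begin{itemize}
\item On the closed $r$-neighborhood of $M$, the map $\pi$ is the nearest point projection to $M$. In particular, $d\pi_q$ is the orthogonal projection to $T_qM$ for $q\in M$.
\item On the collar $\{q\in Q\mid\rho(q)\le2r\}$, the function $\rho$ is smooth and $\nu=-\nabla\rho$. In particular, $\nu$ is the outer unit normal along $\partial Q$.
\end{itemize}

We vary both the position and the parametrization of a curve. Let $\V$ be the space of pairs $v=(w,g)$ with $w\in W^{1,2}(I,\R^N)$, $g\in C^0(I,\R)$ and $\int_Ig\,dt=0$, normed by
\[
\|v\|:=\|w\|_{L^\infty}+\|\dot w\|_{L^2}+\|g\|_{L^\infty}.
\]
If $\|v\|\le r$, then $\phi_g(t):=t+\int_0^tg$ is a $C^1$-diffeomorphism of $I$, and for $\gamma\in X$ we define
\[
\Phi(\gamma,v):=\pi\circ(\gamma+w)\circ\phi_g^{-1}\in W^{1,2}(I,M).
\]
Clearly $\Phi(\gamma,0)=\gamma$. The map $\Phi$ is continuous. Indeed, composition with $\pi$ is continuous on $W^{1,2}$. The operators $u\mapsto u\circ\phi_g^{-1}$ are uniformly bounded on $W^{1,2}$, and their values depend continuously on $g$ for $u$ in the dense subspace $C^1$.

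A change of variables gives
\begin{equation}\label{eq:energy}
\E(\Phi(\gamma,v))=\int_I\frac{|d\pi_{\gamma+w}(\dot\gamma+\dot w)|^2}{2(1+g)}\,dt .
\end{equation}
Since $\dot\gamma$ is tangent to $M$, the derivative of \eqref{eq:energy} at $v=0$ is the linear functional
\begin{equation}\label{eq:D}
D_\gamma(v):=\int_I\Bigl(\langle\dot\gamma,\dot w\rangle+\langle\dot\gamma,d^2\pi_\gamma(\dot\gamma,w)\rangle-\frac g2|\dot\gamma|^2\Bigr)dt .
\end{equation}
It depends continuously on $\gamma\in X$, and its norm is uniformly bounded on $\{\E\le b\}$.

\begin{lem}\label{lem:taylor}
There is a constant $C\ge1$ such that the following hold for all $s\in[0,r]$.
\begin{enumerate}
\item[(i):] If $\gamma\in X$, $\E(\gamma)\le b$ and $\|v\|\le1$, then
\[
\E(\Phi(\gamma,sv))\le\E(\gamma)+sD_\gamma(v)+Cs^2 .
\]
\item[(ii):] If $q\in Q$, $\xi\in\R^N$, $|\xi|\le1$ and $Cs<\rho(q)$, then $\pi(q+s\xi)\in Q$. If moreover $\rho(q)\le r$, then
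\[
\rho(\pi(q+s\xi))\le\rho(q)-s\langle\xi,\nu(q)\rangle+Cs^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i): Substitute $sv$ for $v$ in \eqref{eq:energy}. The derivatives of $\pi$ are bounded, $|w|,|g|\le1$, and $1+sg\ge1/2$. So the second $s$-derivative of the integrand is bounded by a constant times $|\dot\gamma|^2+|\dot w|^2$, a function whose integral is at most $2b+1$. Now apply Taylor's formula.

(ii): Take $C\ge\sup\|d\pi\|$. The path $\sigma\mapsto\pi(q+\sigma\xi)$, $0\le\sigma\le s$, lies in $M$ and is shorter than $\rho(q)$, so it does not reach $\partial Q$. If $\rho(q)\le r$, it stays in the collar. Along it, $\rho$ then has initial derivative $-\langle\xi,\nu(q)\rangle$ and uniformly bounded second derivative.
\end{proof}

\begin{prop}\label{prop:descent}
Under assumption {\rm(N)}, there is $\kappa\in(0,r]$ with the following property. Suppose that $\gamma\in X$ and $T\subset I$ satisfy
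\[
a-\kappa\le\E(\gamma)\le b,\qquad\sharp T\le j,\qquad\rho(\gamma(t))<\kappa\quad(t\in T).
\]
Then there is $v=(w,g)\in\V$ such that
\begin{equation}\label{eq:descent}
\|v\|\le1,\qquad D_\gamma(v)<-\kappa,\qquad\langle w(t),\nu(\gamma(t))\rangle>\kappa\quad(t\in T).
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop:descent}}

We first identify the curves that are critical for a finite set of marks.

\begin{lem}\label{lem:critical}
Let $\gamma\in X$ be nonconstant, and let $T\subset I$ be a finite set with $\gamma(T)\subset\partial Q$. Suppose that $D_\gamma(w,g)=0$ for all $(w,g)\in\V$ such that
\begin{equation}\label{eq:tangent}
\langle w(t),\nu(\gamma(t))\rangle=0\quad(t\in T).
\end{equation}
Then $\gamma$ is a trajectory, and $\B_\gamma\cup\partial I\subset T$.
\end{lem}

\begin{proof}
Taking $w=0$, we see that $|\dot\gamma|$ is almost everywhere equal to a constant, which is positive.

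Next take $g=0$ and $w$ vanishing near $S:=T\cup\partial I$. On $I\setminus S$ this gives the weak equation $\frac{d}{dt}\dot\gamma=A_\gamma(\dot\gamma)$ in $\R^N$, where $\langle A_q(\xi),\zeta\rangle:=\langle\xi,d^2\pi_q(\xi,\zeta)\rangle$. The right side is bounded, so $\dot\gamma$ is Lipschitz on each component of $I\setminus S$. Hence $\gamma$ is smooth there and has one-sided velocities at the points of $S$. On tangent vectors, $d^2\pi_q$ is the second fundamental form of $M$ and takes normal values. Thus $A_\gamma(\dot\gamma)$ is normal to $M$, and $\gamma$ is a geodesic on $I\setminus S$.

For arbitrary $w$, integration by parts now gives
\[
D_\gamma(w,0)=\sum_{t\in S}\langle J(t),w(t)\rangle,\qquad J(t):=\dot\gamma^-(t)-\dot\gamma^+(t),
\]
where $\dot\gamma^-(0)=\dot\gamma^+(1)=0$ by convention when $I=[0,1]$. The values of $w$ on $S$ can be prescribed independently. Therefore $J(t)=0$ for $t\in S\setminus T$, and $J(t)\in\R\,\nu(\gamma(t))$ for $t\in T$.

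At a point of $\partial I$ we have $J\ne0$, so this point lies in $T$ and the velocity there is normal to $\partial Q$. Now let $t\in T\setminus\partial I$. If $J(t)=0$, then $\gamma$ is a geodesic across $t$. Otherwise $J(t)$ is a nonzero normal vector, and
\[
\langle J(t),\dot\gamma^-(t)+\dot\gamma^+(t)\rangle=|\dot\gamma^-(t)|^2-|\dot\gamma^+(t)|^2=0 .
\]
This is the law of reflection.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:descent}}]
Suppose that the assertion fails for $\kappa=1/n$ for all large $n$, and let $(\gamma_n,T_n)$ be counterexamples. After passing to a subsequence, we may assume that $\gamma_n$ converges to some $\gamma\in X$ uniformly and weakly in $W^{1,2}$. We may also assume that $T_n=\{t_n^1,\dots,t_n^k\}$ with $k\le j$ fixed, and that $t_n^i\to t^i$ for each $i$. The set $T:=\{t^1,\dots,t^k\}$ has at most $j$ elements, and $\gamma(T)\subset\partial Q$.

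\smallskip
\textit{Claim. Let $v_n=(w_n,g_n)$ be a bounded sequence in $\V$ such that $w_n$ converges uniformly to a map $w$ satisfying \eqref{eq:tangent}. Then $D_{\gamma_n}(v_n)\to0$.}
\smallskip

If not, we pass to a subsequence and change the sign of all $v_n$ if necessary, to get $D_{\gamma_n}(v_n)<-2\eta$ for some $\eta>0$. The sequence $u_n:=(\nu\circ\gamma_n,0)$ is bounded in $\V$, so there is $\lambda>0$ with $D_{\gamma_n}(v_n+\lambda u_n)<-\eta$ for all $n$. By \eqref{eq:tangent},
\[
\bigl\langle w_n(t_n^i)+\lambda\nu(\gamma_n(t_n^i)),\,\nu(\gamma_n(t_n^i))\bigr\rangle\to\lambda\qquad(i=1,\dots,k).
\]
Let $R:=\sup_n\|v_n+\lambda u_n\|$. For large $n$, the vector $(v_n+\lambda u_n)/R$ satisfies \eqref{eq:descent} for $(\gamma_n,T_n)$ and $\kappa=1/n$. This contradicts the choice of $(\gamma_n,T_n)$ and proves the claim.

Apply the claim to $v_n=(\gamma_n-\gamma,0)$, for which $w=0$. The term of \eqref{eq:D} containing $d^2\pi$ is $O(\|\gamma_n-\gamma\|_{L^\infty})$, so $\int_I\langle\dot\gamma_n,\dot\gamma_n-\dot\gamma\rangle\,dt\to0$. Weak convergence gives $\int_I\langle\dot\gamma,\dot\gamma_n-\dot\gamma\rangle\,dt\to0$. Subtracting, we find that $\gamma_n\to\gamma$ strongly in $W^{1,2}$. In particular $\E(\gamma)\in[a,b]$, and $\gamma$ is nonconstant.

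Finally, apply the claim to constant sequences. It shows that $D_\gamma(v)=\lim_nD_{\gamma_n}(v)=0$ whenever $v=(w,g)$ satisfies \eqref{eq:tangent}. By Lemma \ref{lem:critical}, $\gamma$ is a trajectory with $\sharp\B_\gamma+\sharp\partial I\le\sharp T\le j$. This contradicts (N).
\end{proof}

\section{Deformation of relative cycles}

For $c,\delta>0$, put
\[
X^c_\delta:=\{\gamma\in X\mid\E(\gamma)<c\ \text{ or }\ m(\gamma)<\delta\}.
\]
This is $\Lambda^c\cup\Lambda_\delta$ or $\Omega^c\cup\Omega_\delta$, according to $I$. We show that, under (N), a short range of energies carries no homology in degree $j$.

\begin{prop}\label{prop:deform}
Assume {\rm(N)}, and take $C$ and $\kappa$ from Lemma \ref{lem:taylor} and Proposition \ref{prop:descent}. Let $0<\delta\le\kappa$ and $\ep:=\kappa\delta/(4C)$. If $a\le c<c'\le b$ and $c'-c\le\ep$, then $H_j(X^{c'}_\delta,X^c_\delta)=0$.
\end{prop}

\begin{proof}
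\textit{Step 1: representing a class.}
Set
\[
W:=\{\gamma\in X\mid c-\kappa<\E(\gamma)<c',\ m(\gamma)>\delta/2\},\qquad W':=W\cap X^c_\delta .
\]
The open sets $W$ and $X^c_\delta$ have union $X^{c'}_\delta$. By excision, any class in $H_j(X^{c'}_\delta,X^c_\delta)$ is represented by a relative cycle of $(W,W')$. Hence it comes from $H_j(P,P')$ under a continuous map
\[
F:(P,P')\to(W,W'),
\]
where $P$ is a finite simplicial complex and $P'$ is a subcomplex with $\dim P'\le j-1$ (empty if $j=0$). To see this, take the finite $\Delta$-complex whose cells are the singular simplices of the cycle and all their faces. Let $P'$ consist of the cells of dimension less than $j$ that map into $W'$, and subdivide barycentrically twice.

It suffices to deform $F$, through maps $(P,P')\to(X^{c'}_\delta,X^c_\delta)$, to a map with image in $X^c_\delta$. We write $\gamma_p:=F(p)$.

\smallskip
\textit{Step 2: choosing the marks.}
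Since $F(P')\subset X^c_\delta$, the space $P'$ is covered by its open subsets
\[
O:=\{p\in P'\mid\E(\gamma_p)<c\},\qquad O_t:=\{p\in P'\mid\rho(\gamma_p(t))<\delta\}\quad(t\in I).
\]
Subdivide $P'$ until the open star of each vertex lies in one of these sets. For a vertex $x$ of $P'$, let $K_x\subset P'$ be the set where the barycentric coordinate of $x$ is at least as large as every other one. The sets $K_x$ are closed and cover $P'$, and $K_x$ lies in the open star of $x$. A simplex of $P'$ has at most $j$ vertices, so no point belongs to more than $j$ of the $K_x$.

For each $x$ with $K_x\not\subset O$, choose $t_x\in I$ with $K_x\subset O_{t_x}$. For $p\in P$, define
\[
T(p):=\{t_x\mid p\in K_x,\ K_x\not\subset O\}.
\]
These sets have three properties, the last because the $K_x$ are closed and finite in number.
\begin{itemize}
\item[T-(i):] $\sharp T(p)\le j$, and $\rho(\gamma_p(t))<\delta$ for all $t\in T(p)$.
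\item[T-(ii):] If $p\in P'$ and $\E(\gamma_p)\ge c$, then $T(p)\ne\emptyset$.
\item[T-(iii):] $T(p')\subset T(p)$ for all $p'\in P$ sufficiently near $p$.
\end{itemize}

\smallskip
\textit{Step 3: choosing the directions.}
Let $p\in P$. By T-(i) and the definition of $W$, Proposition \ref{prop:descent} gives a vector satisfying \eqref{eq:descent} for $(\gamma_p,T(p))$. The two inequalities involving the curve are strict. By T-(iii), the same vector therefore satisfies \eqref{eq:descent} for $(\gamma_{p'},T(p'))$ when $p'$ is near $p$. Since \eqref{eq:descent} is a convex condition on $v$, a partition of unity on $P$ produces a continuous map $p\mapsto v_p=(w_p,g_p)\in\V$ such that $v_p$ satisfies \eqref{eq:descent} for $(\gamma_p,T(p))$ at every $p\in P$.

\smallskip
\textit{Step 4: the homotopy.}
Let $s_0:=\delta/(2C)\le r$, and define
\[
F_s(p):=\Phi(\gamma_p,sv_p)\qquad(p\in P,\ 0\le s\le s_0).
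\]
Since $Cs\le\delta/2<m(\gamma_p)$, Lemma \ref{lem:taylor} (ii) shows that these curves lie in $Q$. Since $Cs\le\kappa/2$, Lemma \ref{lem:taylor} (i) gives
\begin{equation}\label{eq:drop}
\E(F_s(p))\le\E(\gamma_p)-\kappa s/2 .
\end{equation}
Thus $F_s(P)\subset X^{c'}_\delta$ for all $s$. At the final time, $\E(F_{s_0}(p))<c'-\ep\le c$, so $F_{s_0}(P)\subset X^c_\delta$.

It remains to check that $F_s(p)\in X^c_\delta$ for $p\in P'$. If $\E(\gamma_p)<c$, this follows from \eqref{eq:drop}. Otherwise T-(ii) provides some $t\in T(p)$. The curve $F_s(p)$ passes through the point $\pi(\gamma_p(t)+sw_p(t))$. By Lemma \ref{lem:taylor} (ii), \eqref{eq:descent} and T-(i),
\[
m(F_s(p))\le\rho(\gamma_p(t))-\kappa s+Cs^2\le\rho(\gamma_p(t))<\delta .
\]
So $F_s$ is the required deformation.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $I=[0,1]$ for (i) and $I=S^1$ for (ii). Suppose that the asserted trajectory does not exist, which is assumption (N). Let $0<\delta\le\kappa$, and choose $a=c_0<c_1<\dots<c_l=b$ with gaps at most $\kappa\delta/(4C)$. In the exact sequence
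\[
H_j(X^{c_i}_\delta,X^a_\delta)\to H_j(X^{c_{i+1}}_\delta,X^a_\delta)\to H_j(X^{c_{i+1}}_\delta,X^{c_i}_\delta),
\]
the last group vanishes by Proposition \ref{prop:deform}. Induction on $i$ gives $H_j(X^b_\delta,X^a_\delta)=0$. This holds for every $\delta\in(0,\kappa]$, so the inverse limit as $\delta\to0$ is zero, contrary to the hypothesis of the theorem. \qed

\end{document}
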